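# A short proof that noisy shotgun reads can be corrected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motahari, Ramchandran, Tse and Ma showed that, below a noise threshold, noisy reads covering a random genome can be turned into almost error-free reads that still cover it. We prove a slightly stronger theorem with three short union bounds. Reads that match a common word come from boundedly many regions of the genome. Such reads have so few possible explanations that maximum likelihood corrects them.

## 1. The problem and previous results

Logarithms are natural, and "whp" means with probability tending to 1 as $G\to\infty$. A *$k$-window* of a word is a block of $k$ consecutive letters. Hamming distance is denoted by $d$.

The genome is a circular word of length $G$. Its letters are i.i.d. with law $Q$, whose support is $\Sigma\subseteq\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}$. There are $N$ reads of length $L$, where $L/\ln G\to\bar L\in(0,\infty)$. Each read has an independent, uniform, unobserved starting position. The $L$-window starting there is its *source*. We observe the source through a discrete memoryless channel $\pi(y|a)$, with independent noise for different reads. Put

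$$
F(y)=\sum_a Q_a\pi(y|a),\qquad 
I=\min_a\sum_y\pi(y|a)\ln\frac{\pi(y|a)}{F(y)},\qquad 
H_2=-\ln\sum_aQ_a^2 .
$$

We extend $\pi$ and $F$ multiplicatively to words and tuples of words, and extend $d$ additively to tuples.

For noiseless reads, Motahari, Bresler and Tse [2] showed that the Lander–Waterman coverage bound [3] is asymptotically tight when $\bar L>2/H_2$. For noisy reads, the main theorem of [1] is the following.

**Theorem A** ([1, Theorem 3]). *Suppose that $\bar L>2/H_2$, that $I>H_2/2$, that the rows $\pi(\cdot|a)$ are distinct, and that the reads cover the genome whp. Then there are $\tau_G\to0$ and an algorithm that outputs words of length $K$, with $K/L\to1$, such that whp:*

- *every output is within distance $\tau_GK$ of a window of the genome;*
- *the genome windows nearest to the outputs cover the genome.*

This statement corrects the printed one in two places.

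1. **The threshold.** It is printed as $I>H_2$, which never holds: since $F(y)\ge Q_a\pi(y|a)$, we have $I\le-\ln\max_aQ_a\le H_2$. The argument in [1] uses the weaker condition $I>H_2/2$, which is also what gives its 19% figure. We prove this non-vacuous version.
2. **Distinct rows.** This is assumed tacitly in [1], which uses consistency of the maximum-likelihood estimate of a letter. The theorem is false without it (see the Appendix).

Later work on read errors [4, 5, 6] concerns different models or goals. The proof in [1] is the only proof of Theorem A that I know, though I could not search the literature.

## 2. What is new

The main contribution is a simpler proof. It gives the following stronger statement. Set

$$
M=\lceil L^{0.35}\rceil,\qquad K=L+M^2,\qquad n=\Big\lfloor \frac GL\ln\frac G{L^2}\Big\rfloor .
$$

Note that $K/L\to1$, $M^3/L\to\infty$ and $n/G\to1/\bar L$.

**Theorem B.** *Suppose that $\bar LI>1$, that the rows of $\pi$ are distinct, and that $N\ge n$. Then the algorithm below outputs words of length $K$ such that whp:*

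*(a) every output is within distance $3M^2$ of a window of the genome;*

*(b) every position of the genome lies in a $K$-window that is output exactly.*

Section 3 proves Theorem B, and Section 4 deduces Theorem A. Neither section uses any result from the references.

## 3. Proof of Theorem B

Keep $n$ randomly chosen reads and discard the rest. Fix $\gamma>0$ with $1+\gamma<\bar LI$, and an integer $J$ with $\gamma J>\bar L\ln4$. Implied constants may depend on $Q,\pi,\bar L,\gamma,J$.

Say that a read $y$ *matches* a word $v\in\Sigma^L$ if

$$\pi(y|v)\ge G^{1+\gamma}F(y).$$

Let $\mathcal C$ be the set of $M$-tuples whose entries are $L$-windows of some common word in $\Sigma^{4JL}$. Then

$$|\mathcal C|\le4^{4JL}(4JL)^M=e^{O(L)}.$$

A *group* is a tuple $\mathbf y=(y_1,\dots,y_M)$ of $M$ different reads. We write $\mathbf u=(u_1,\dots,u_M)$ for their sources. Let $\hat{\mathbf u}(\mathbf y)$ be a maximizer of $\pi(\mathbf y|\cdot)$ over $\mathcal C$.

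> **Algorithm.** Output every $x\in\Sigma^K$ for which there are a group $\mathbf y$ and $L$-windows $\mathbf v=(v_1,\dots,v_M)$ of $x$ such that
>
> (i) $y_i$ matches $v_i$ for every $i$, and
>
> (ii) $d(\mathbf v,\hat{\mathbf u}(\mathbf y))\le M^3$.

Call a group *clustered* if there is a list of $2J$ genome positions such that each read in the group covers one of them.

**Lemma 1.** *Whp, every group that satisfies (i) for some $x$ is clustered.*

*Proof.* Condition on the starting positions. Reads occupying pairwise disjoint arcs of the genome are independent, each with law $F$. Each matches a fixed word $v$ with probability

$$\sum_{y\text{ matches }v}F(y)\le G^{-1-\gamma}\sum_y\pi(y|v)=G^{-1-\gamma}.$$

So the probability that, for some $x\in\Sigma^K$, some $J$ pairwise disjoint reads each match a window of $x$ is at most

$$4^K\big(nKG^{-1-\gamma}\big)^J=G^{\bar L\ln4-\gamma J+o(1)}\to0 .$$

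Outside this event, take a group satisfying (i) and a maximal family of pairwise disjoint reads in it. The family has fewer than $J$ members. Every read in the group meets a member and, having the same length, covers one of that member's two endpoints. ∎

**Lemma 2.** *Whp, every clustered group satisfies $d(\mathbf u,\hat{\mathbf u}(\mathbf y))\le M^3$.*

*Proof.* The expected number of clustered groups is at most

$$G^{2J}\,n^M(2JL/G)^M=e^{O(L)}.$$

Condition on the genome and the starting positions, and fix a clustered group. All reads covering a given position lie in one $2L$-window of the genome. Concatenating $2J$ such windows shows that $\mathbf u\in\mathcal C$. So the group can fail only if some $\mathbf z\in\mathcal C$ with $d(\mathbf u,\mathbf z)>M^3$ has likelihood at least that of $\mathbf u$.

Since the rows are distinct, Cauchy–Schwarz gives $\rho:=\max_{a\ne b}\sum_y\sqrt{\pi(y|a)\pi(y|b)}<1$. For each fixed $\mathbf z$,

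$$
\Pr\big[\pi(\mathbf y|\mathbf z)\ge\pi(\mathbf y|\mathbf u)\big]
\le\sum_{\mathbf y}\sqrt{\pi(\mathbf y|\mathbf z)\,\pi(\mathbf y|\mathbf u)}
\le\rho^{\,d(\mathbf u,\mathbf z)},
$$

because the sum factors over letters. Sum over $\mathbf z\in\mathcal C$ at distance more than $M^3$ and over clustered groups, then take expectations. The failure probability is at most $e^{O(L)}\rho^{M^3}\to0$. ∎

Call a read *good* if it matches its own source.

**Lemma 3.** *Whp, every position lies in a $K$-window of the genome that contains the sources of $M$ good reads.*

*Proof.* Given a source $u$, the variable $\ln(\pi(y|u)/F(y))$ is a sum of $L$ independent terms, each with mean at least $I$ and bounded variance. (This holds even for an infinite output alphabet: the term for letter $a$ is at most $\ln(1/Q_a)$, and is below $-t$ with probability at most $e^{-t}$.) Since $LI-(1+\gamma)\ln G=\Omega(L)$, Chebyshev's inequality shows that the read is good with probability $1-O(1/L)$, uniformly in $u$.

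Condition on the genome and fix a position $b$. Let $Z$ count the good reads starting in $[b-K+1,b]$. Then $Z$ is binomial with parameters $n$ and $p\ge(1-O(1/L))K/G$. By the choice of $n$,

$$np(1-1/L)\ge\frac nG\big(L+M^2-O(1)\big)=\ln G+\Omega(M^2).$$

Put $B=M\lceil K/M^2\rceil=O(L^{0.65})$, so that $B\ln L=o(M^2)$. Markov's inequality gives

$$\Pr[Z\le B]\le L^B\,\mathbb E\,L^{-Z}\le L^Be^{-np(1-1/L)}=o(1/G).$$

Hence whp $Z>B$ for every $b$.

Now cut $[b-K+1,b]$ into $\lceil K/M^2\rceil$ intervals of length at most $M^2$. At least $M$ good reads start in one of them. The $K$-window beginning at the left end of that interval contains their sources and $b$. ∎

**Proof of Theorem B.** Assume the conclusions of the three lemmas.

(a) Let $x$ be output, with witnesses $\mathbf y$ and $\mathbf v$. Lemmas 1 and 2 and condition (ii) give $d(\mathbf u,\mathbf v)\le2M^3$. So $d(u_i,v_i)\le2M^2$ for some $i$. Place $x$ along the genome so that $v_i$ lies over $u_i$. The remaining $M^2$ letters of $x$ add at most $M^2$ mismatches.

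(b) Let $x$ be a window given by Lemma 3. Let $\mathbf y$ consist of its $M$ good reads, and take $\mathbf v=\mathbf u$. Condition (i) holds because the reads are good. Condition (ii) then follows from Lemmas 1 and 2. So $x$ is output. ∎

## 4. Deduction of Theorem A

The hypotheses of Theorem A give $\bar LI>1$. We also need two standard facts [2, 3]. They are taken as known in [1], and we prove them for completeness.

**Coverage forces $N\ge n$ for large $G$.** Mark $\lfloor G/L\rfloor$ positions at mutual distance at least $L$, so that no read covers two of them. Let $U$ count the uncovered marks. If $N<n$, then

$$\mathbb EU\ge\lfloor G/L\rfloor(1-L/G)^n=(1+o(1))L.$$

Since $1-2L/G\le(1-L/G)^2$, the indicators that sum to $U$ are negatively correlated, so $\operatorname{Var}U\le\mathbb EU$. Chebyshev's inequality gives $\Pr[U=0]\le1/\mathbb EU\to0$, contradicting coverage.

**Whp, the $K$-windows of the genome are all different.** Two disjoint windows agree with probability $e^{-KH_2}$. For two overlapping windows, reveal the letters from left to right. Each letter of the later window must equal a letter already revealed, so they agree with probability at most $(\max_aQ_a)^K\le e^{-KH_2/2}$. Because $\bar L>2/H_2$, the expected number of equal pairs is at most

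$$G^2e^{-KH_2}+GKe^{-KH_2/2}\to0.$$

By the first fact, Theorem B applies. Part (a) gives the accuracy claim with

$$\tau_G=3M^2/K=O\big((\ln G)^{-0.3}\big).$$

By the second fact, a genome window that is output exactly is the unique nearest window to that output. Part (b) therefore gives the coverage claim. ∎

*Remark.* Theorem A asks only that $K/L\to1$. To get outputs slightly shorter than the reads, as in [1], replace each output by all its $K'$-windows, for any $K'\le K$ with $K'/L\to1$. Parts (a) and (b) are preserved, and the deduction above is unchanged.

## 5. Comparison and credit

The proof in [1] tests groups of read fragments for joint typicality and outputs their consensus. To justify the consensus, it shows that almost all of a group comes from a single location. This takes three estimates:

1. It excludes groups from many locations, using the method of types, a divergence bound and a linear program.
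2. It excludes groups split between two locations, using data processing and a variational formula for $H_2$.
3. It bounds the consensus error in the presence of outliers.

We never need a group to come from a single location. Boundedly many regions suffice, because its $ML$ observed symbols then have only $e^{O(L)}$ explanations. The first estimate becomes a one-line likelihood-ratio bound, the second disappears, and the third has no outliers to handle. Rényi entropy enters only to exclude exact repeats.

The proof also avoids two technical difficulties. The estimates in [1] treat fragments at distinct locations as independent even when they overlap, whereas we use that independence only for disjoint reads. Lemma 3 also works under the bare coverage hypothesis, with no Poisson approximation and no $(1+\varepsilon)$ slack in $N$.

The ideas of testing small groups of reads, ruling out scattered groups, and proving coverage through short intervals come from [1]. The matching test is Shannon's threshold decoder [7]. The count in Lemma 1 is the usual random-coding argument for list decoding (see [8]). The pairwise estimate in Lemma 2 is the Bhattacharyya bound.

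## Appendix: distinct rows cannot be dropped

Take $Q=(\frac13,\frac13,\frac16,\frac16)$ and $\bar L=100$. Let the channel copy $\mathtt A$ and $\mathtt C$, and print $*$ for both $\mathtt G$ and $\mathtt T$. Then $I=\ln3$ and $H_2=\ln3.6$, so both inequalities in Theorem A hold.

Let $K/L\to1$. By Hoeffding's inequality, every $K$-window contains at least $K/4$ starred letters, except with probability at most $Ge^{-K/72}\to0$. Given the starred genome and the output of any algorithm, the starred letters are still independent fair choices between $\mathtt G$ and $\mathtt T$. So for any $\tau_G\to0$, the first output word is within $\tau_GK$ of some window with probability at most

$$G\,2^{-K/4+o(K)}+o(1)\to0.$$

Thus whp either accuracy fails, or the output is empty and coverage fails.
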